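\documentclass[12pt]{article}
\title{Random Subnetworks of Sorting Networks\\ without Young Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dof}{\bfseries\boldmath}
\newcommand{\h}{\tfrac12}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\maketitle
\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Key words:} sorting network, random subnetwork,
reduced word, divided difference}
\footnotetext{\textbf{2020 Mathematics Subject Classifications:}
60C05, 05A15, 05E10}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
  Follow $m$ randomly chosen particles in a uniformly random $n$-particle
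  sorting network. Angel and Holroyd computed the mean number of swaps at
  each location of the resulting subnetwork, and found it to be the same
  for every $n$. Their proof rests on the Edelman--Greene bijection, the
  hook formula and a P\'olya urn. We give a short proof from the
  definitions that needs none of these. Its key step is that a determinant
  changes sign when two rows are exchanged, and the only outside result
  used is Vandermonde's formula. Stanley's count of sorting networks comes
  out of the same calculation.
\end{abstract}

\section{Introduction}

Fix $n\geq 2$ and put $N:=\binom n2$. We write a permutation of
$\{1,\ldots,n\}$ as a list $\sigma=(\sigma(1),\ldots,\sigma(n))$, and call
its entries {\dof particles}. Let $\tau_s$ be the transposition of $s$ and
$s+1$. The step from $\sigma$ to $\sigma\tau_s$ exchanges the particles in
positions $s$ and $s+1$, and is called a {\dof swap at location $s$}. A
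word $\omega=(s_1,\ldots,s_N)$ in the letters $1,\ldots,n-1$ is a {\dof
sorting network} if its swaps carry $\id:=(1,\ldots,n)$ to
$\rho:=(n,\ldots,1)$, that is, if
\[
\tau_{s_1}\cdots\tau_{s_N}=\rho .
\]
A swap changes the relative order of just one pair of particles. So $\rho$
cannot be reached in fewer than $N$ swaps, and a sorting network swaps each
pair exactly once.

If $A$ is a set of $m$ particles, then the swaps of $\omega$ between two
members of $A$, with positions counted among the members of $A$ only, form
an $m$-particle sorting network, the {\dof subnetwork} $\omega|_A$. When
$\omega$ is uniform among $n$-particle sorting networks, and $A$ is uniform
among $m$-element sets and independent of $\omega$, we call $\omega|_A$ the
{\dof random $m$-out-of-$n$ subnetwork} and denote it by $\omega^n_m$.

Our purpose is to give a simple and self-contained proof of the following
theorem. Here $(z)_r:=z(z-1)\cdots(z-r+1)$, and empty products equal $1$.

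\begin{thm}[Angel and Holroyd \cite{ah}]\label{main}
  For all $1\leq j<m\leq n$,
  \[
  \E\#\big\{t: s_t(\omega^n_m)=j\big\}
  =\frac{(j-\h)_{j-1}(m-j-\h)_{m-j-1}}{(j-1)!\,(m-j-1)!}.
  \]
  In particular, this mean is the same for all $n\geq m$.
\end{thm}

The proof in \cite{ah} reduces the theorem, by means of a P\'olya urn, to
the law of a single swap location in a uniform sorting network. Most of the
difficulty lies in that law. It is taken from Angel, Holroyd, Romik and
Vir\'ag \cite{ahrv}, who obtain it by passing to Young tableaux through the
Edelman--Greene bijection \cite{eg} and then applying the hook formula
\cite{frt}. The passage to tableaux can also be made with Stanley's
symmetric functions \cite{stanley,fs} or with Little's bijection
\cite{little}; see \cite{lam} for an account of these methods. Each of them
requires a theory of its own.

We compute the law directly. Sorting networks are counted by a power of one
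operator on polynomials, and we evaluate that power using a determinant on
which the operator acts in a very simple way. We then delete particles one
at a time, which replaces the urn by a one-line recurrence. The same
calculation gives the total number of networks.

\begin{cor}[Stanley \cite{stanley}]\label{count}
  The number of $n$-particle sorting networks is
  \[
  \frac{N!}{1^{n-1}\,3^{n-2}\,5^{n-3}\cdots(2n-3)^1}.
  \]
\end{cor}

Theorem \ref{main} was found in response to a conjecture of Warrington
\cite{warrington}, a combinatorial form of Sylvester's four-point problem.
This too now has a proof from first principles.

\begin{cor}[\cite{ah}]\label{four}
  If $n\geq4$, then $\omega^n_4$ is one of the words $123212$, $232123$,
  $321232$, $212321$ with probability exactly $1/4$.
\end{cor}

The limit in law of $\omega^n_m$ as $n\to\infty$, which was conjectured in
\cite{ah}, has since been established by Dauvergne
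\cite[Theorem 6]{dauvergne}. We are concerned only with exact results for
finite $n$.

The ingredients of our argument are classical, although we prove everything
that we need about them. Lemma \ref{detect} is a basic property of the
divided differences of Bernstein, Gelfand and Gelfand \cite{bgg} and
Demazure \cite{demazure}. The polynomial in its proof is a specialization
of the top double Schubert polynomial of Lascoux and Sch\"utzenberger (see
\cite{macdonald}). Sums of such operators were used to enumerate reduced
words by Fomin and Stanley \cite{fs}. The determinant in Lemma \ref{power}
is the one in the Frobenius--Aitken formula for the number of standard
Young tableaux, and the statement of that lemma can be deduced from the
known expression of a Stanley symmetric function as a symmetrized Schubert
polynomial \cite{macdonald,hmp}. What we add is its direct proof through
the identity \eqref{key}, which we have not seen used for this purpose.
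The nearest argument in spirit is the short proof by Hamaker, Pechenik,
Speyer and Weigandt \cite{hpsw} of Macdonald's weighted count of reduced
words, which iterates a different degree-lowering operator.

\section{Proof of main result}

Write
\[
c_r:=\frac{(r+\h)_r}{r!}=\frac32\cdot\frac54\cdots\frac{2r+1}{2r},
\qquad c_0=1,
\]
so that the right side in Theorem \ref{main} is $c_{j-1}c_{m-j-1}$. We
begin with the case $m=n$.

\begin{prop}[\cite{ahrv}]\label{whole}
  For $1\leq k<n$, a uniform $n$-particle sorting network has on average
  $c_{k-1}c_{n-k-1}$ swaps at location $k$.
\end{prop}

Our proof of this uses two lemmas. For a polynomial $f(x_1,\ldots,x_n)$ and
$1\leq i<n$, the {\dof divided difference}
\[
\partial_i f:=\frac{f(\ldots,x_i,x_{i+1},\ldots)-f(\ldots,x_{i+1},x_i,\ldots)}
{x_i-x_{i+1}}
\]
is again a polynomial. It is symmetric in $x_i$ and $x_{i+1}$, and if $f$
is homogeneous of degree $d$ then $\partial_if$ is homogeneous of degree
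$d-1$ (or zero). For $a\in\Z^n$ write $x^a:=x_1^{a_1}\cdots x_n^{a_n}$, and
put
\[
\delta:=(n-1,n-2,\ldots,0),\qquad D:=\partial_1+\cdots+\partial_{n-1}.
\]

\begin{lemma}\label{detect}
  The constant $\partial_{s_1}\cdots\partial_{s_N}x^\delta$ equals $1$ if
  $(s_1,\ldots,s_N)$ is a sorting network, and $0$ otherwise.
\end{lemma}

\begin{proof}
  Terms of degree less than $N$ are annihilated by $N$ divided differences,
  so we may replace $x^\delta$ with
  \[
  F:=\prod_{i=1}^{n-1}(x_i-1)(x_i-2)\cdots\big(x_i-(n-i)\big).
  \]
  Regard permutations as points of $\Z^n$. If $F(\sigma)\neq0$ then
  $\sigma(i)\geq n+1-i$ for all $i$, which forces $\sigma=\rho$. Also
  $F(\rho)=\prod_{1\leq u<v\leq n}(v-u)$. Now evaluate
  $\partial_{s_1}\cdots\partial_{s_N}F$ at $\id$ by $N$ applications of
  \[
  (\partial_sf)(\sigma)=\frac{f(\sigma\tau_s)-f(\sigma)}{\sigma(s+1)-\sigma(s)}.
  \]
  This gives one term for each subsequence of
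  $\tau_{s_1},\ldots,\tau_{s_N}$, namely a multiple of the value of $F$ at
  the product of that subsequence. The product is $\rho$ only if the
  subsequence is the whole sequence and $(s_1,\ldots,s_N)$ is a sorting
  network. In that case each pair of particles $u<v$ is swapped once and
  contributes the denominator $v-u$, so the term equals $1$.
\end{proof}

Adopt the convention that $1/b!=0$ for $b<0$, so that $1/(b-1)!=b\cdot 1/b!$
for every integer $b$. Define a linear functional $L$ on Laurent
polynomials by
\[
L(x^a):=\det\left[\frac{1}{(a_i-i+j)!}\right]_{i,j=1}^n,\qquad a\in\Z^n.
\]
For $a=0$ the matrix is triangular with unit diagonal, so $L(1)=1$.

\begin{lemma}\label{power}
  If $f$ is a linear combination of monomials of degree $d$ that divide
  $x^\delta$, then $D^df=d!\,L(f)$.
\end{lemma}

\begin{proof}
  Let $i<n$. In the matrix for $L(x^a/x_i)$, exchanging $a_i$ with
  $a_{i+1}$ exchanges rows $i$ and $i+1$. Hence $L(g/x_i)=0$ whenever $g$
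  is symmetric in $x_i$ and $x_{i+1}$. Taking
  $g=\partial_i(x_{i+1}f)=x_i\,\partial_if-f$ gives
  \begin{equation}\label{key}
    L(\partial_if)=L(f/x_i).
  \end{equation}
  Moreover $L(f/x_n)=0$, because $f$ does not involve $x_n$, and the last
  row of the matrix vanishes when $a_n=-1$. Therefore
  \begin{equation}\label{step}
    L(Df)=\sum_{i=1}^nL(f/x_i)=d\,L(f).
  \end{equation}
  To see the second equality, expand the determinant $L(x^a)$ for a
  monomial of degree $d$. Each term has the form $\pm\prod_i 1/b_i!$ with
  $\sum_i b_i=d$, and lowering $a_i$ by one multiplies this term by $b_i$.

  Finally, $Df$ satisfies the hypothesis of the lemma with $d-1$ in place
  of $d$. Indeed, if $x^a$ divides $x^\delta$, then in $\partial_ix^a$ the
  exponents of $x_i$ and $x_{i+1}$ are less than
  $\max(a_i,a_{i+1})\leq n-i$, and the other exponents are unchanged. So we
  may iterate \eqref{step}. As $D^df$ is a constant, we get
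  $D^df=L(D^df)=d!\,L(f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{whole}]
  Expand the powers of $D$ into words, and note that
  $\partial_kx^\delta=x^\delta/x_k$. By the two lemmas, the number of
  sorting networks and the number of those with $s_N=k$ are respectively
  \begin{equation}\label{numbers}
    D^Nx^\delta=N!\,L(x^\delta)\qquad\text{and}\qquad
    D^{N-1}\partial_kx^\delta=(N-1)!\,L(x^\delta/x_k).
  \end{equation}
  As in \cite{ahrv}, the identity $\tau_s\rho\,\tau_{n-s}=\rho$ shows that
  the {\dof rotation} $(s_1,\ldots,s_N)\mapsto(s_2,\ldots,s_N,n-s_1)$
  permutes the sorting networks. In a uniform network, therefore,
  $s_1,\ldots,s_N$ all have the same law, and the mean we want is
  $N\,\P(s_N=k)=L(x^\delta/x_k)/L(x^\delta)$.

  Suppose all $a_i\geq0$, and put $\ell_i:=a_i+n-i$. The $(i,j)$ entry of
  the matrix for $L(x^a)$ is $(\ell_i)_{n-j}/\ell_i!$. Since $(z)_{n-j}$ is
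  a monic polynomial of degree $n-j$, Vandermonde's formula gives
  \begin{equation}\label{vdm}
    L(x^a)=\frac{\prod_{i<j}(\ell_i-\ell_j)}{\prod_i\ell_i!}.
  \end{equation}
  For $x^\delta$ we have $\ell_i=2(n-i)$, and division by $x_k$ lowers
  $\ell_k$ by one. Comparing the factors that involve $\ell_k$, we obtain
  \[
  \frac{L(x^\delta/x_k)}{L(x^\delta)}
  =\bigg(\prod_{r=1}^{k-1}\frac{2r+1}{2r}\bigg)
   \bigg(2(n-k)\prod_{r=1}^{n-k}\frac{2r-1}{2r}\bigg)
  =c_{k-1}\,c_{n-k-1}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Fix $n$, and let $e_m(j)$ be the left side in the theorem. We show that
  $e_m(j)=c_{j-1}c_{m-j-1}$ by downward induction on $m$, starting from
  Proposition \ref{whole}.

  Deleting an independent uniformly chosen particle from $\omega^n_m$ gives
  a network with the law of $\omega^n_{m-1}$. Let $1\leq j\leq m-2$. A swap
  has location $j$ after the deletion in just two cases. Either it had
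  location $j$, and one of the $m-j-1$ particles to the right of the
  swapping pair was deleted; or it had location $j+1$, and one of the $j$
  particles to the left of the pair was deleted. Thus
  \begin{equation}\label{delete}
    e_{m-1}(j)=\frac{m-j-1}{m}\,e_m(j)+\frac jm\,e_m(j+1).
  \end{equation}
  By the induction hypothesis and the relation $r\,c_r=(r+\h)\,c_{r-1}$,
  this equals
  \[
  \frac{(m-j-\h)+(j+\h)}{m}\;c_{j-1}c_{m-j-2}=c_{j-1}c_{m-j-2}.\qedhere
  \]
\end{proof}

We note that \eqref{delete} corresponds to a single step of the urn in
\cite{ah}, run backwards.

\section{Proofs of additional results}

\begin{proof}[Proof of Corollary \ref{count}]
  By \eqref{numbers} the number of networks is $N!\,L(x^\delta)$. Grouping
  the factors in \eqref{vdm} according to $r=n-i$ gives
  \[
  L(x^\delta)=\prod_{r=1}^{n-1}\frac{2\cdot4\cdots(2r)}{(2r)!}
  =\prod_{r=1}^{n-1}\frac1{1\cdot3\cdots(2r-1)}.\qedhere
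  \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
  Following \cite{ah}, we count swaps at location $2$. With four particles,
  rotation preserves their number. The four listed words form one orbit
  under rotation, and each has three such swaps. The orbit of $121321$
  consists of twelve words, each with two. By Corollary \ref{count} there
  are no other networks. If $p$ is the probability in question, then
  Theorem \ref{main} gives $2+p=c_1^2=9/4$.
\end{proof}

\section*{Open questions}

\begin{enumerate}[(i)]
\item Let $R_k$ be the number of $n$-particle sorting networks with
  $s_N=k$. Proposition \ref{whole} amounts to the relations
  \[
  k(2n-2k-1)\,R_{k+1}=(2k+1)(n-k-1)\,R_k,\qquad 1\leq k\leq n-2.
  \]
  Can these be explained by a simple bijection that acts on the networks
  themselves?

\item For signed permutations, the law of the first letter of a random
  reduced word of the longest element is studied in \cite{ksu} by means of
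  shifted tableaux. Does an analogue of \eqref{key}, perhaps with a
  Pfaffian in place of the determinant, yield that law as directly?
\end{enumerate}

\end{document}
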